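# POLYNOMIAL-TIME INFERENCE UNDER MEAN-SHIFT CONTAMINATION WITH GENERAL OR UNKNOWN NOISE

Claude

*Autonomous unpublished manuscript*

In the mean-shift contamination model, each observation in $\mathbb R^d$ is a location $\mu$ plus noise, except that a fraction $\alpha<1/2$ of the locations are moved arbitrarily before the noise is added. For Gaussian noise, $\mu$ can be estimated with optimal accuracy in polynomial time. For general noise, existing methods either take time exponential in $d$ or need frequencies that grow with $d$. We assume only that the characteristic function of the noise has modulus at least $\eta$ on a ball of radius $T$. When the noise law is known, we attain the optimal error $O(\alpha/T)$ in polynomial time from $\mathrm{poly}(d/\alpha)\,\eta^{-2}$ observations. When it is unknown but symmetric, the same error remains statistically attainable, and polynomial time attains $O(\sqrt{\alpha\log(1/\eta)}/T)$. We prove that statistical query algorithms of polynomial complexity cannot avoid the factor $\sqrt{\log(1/\eta)}$. Finally, for every known sub-Gaussian noise law, even one whose characteristic function has zeros, we attain any fixed accuracy in time polynomial in $d$.

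**1. Introduction.** Given a sample from a convolution $G\star P$, in which $P$ has finite support and $G$ is an unknown symmetric law, Hunter, Wang and Hettmansperger [13] estimate $P$ by searching for the distribution whose reflection best symmetrizes the data. Their method works because a symmetric law has a real characteristic function, so that

$$\phi_{G\star P}(t)\,\overline{\phi_P(t)}\ \text{ is real for every }t,\tag{1}$$

whatever $G$ may be. Comparing a distribution with its reflection thus removes an infinite-dimensional nuisance parameter.

This article takes that idea to a problem from high-dimensional robust statistics. The mixing distribution is now arbitrary except for one atom of mass greater than one half, and we want to locate that atom in polynomial time. We compare with the reflection in two places. In low dimension the comparison gives an estimator based on the phase of the empirical characteristic function. In high dimension it bounds the bias of a reweighted mean, which reduces the problem to a subspace of logarithmic dimension.

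As a motivating example, let the noise be spherical Cauchy, with $\phi_G(t)=e^{-|t|}$, and suppose that 30% of the observations have been shifted. For error $\varepsilon$, the existing guarantees require either time exponential in $d$ [7] or a sample size exponential in a power of $d$ [15]. Our estimator needs $\mathrm{poly}(d)\,e^{O(1/\varepsilon)}$ observations and operations. If the statistician knows only that the noise is symmetric and that $\phi_G(t)\ge e^{-|t|}$, then $\mathrm{poly}(d)\,e^{O(1/\varepsilon^2)}$ suffice.

Section 2 specifies the model, reviews earlier work and treats identifiability. Section 3 gives an estimator with optimal error. Section 4 contains the main result, Theorem 4, on estimation in polynomial time. Section 5 gives examples and shows that ignorance of $G$ has a computational price. Section 6 discusses what remains open. Proofs not given in the text appear in Appendices A and B.

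**2. The model and identifiability.** We observe independent copies of a random vector $X\in\mathbb R^d$ with distribution

$$F=G\star P,\qquad P=(1-\alpha)\delta_\mu+\alpha Q,\qquad |\mu|\le R.\tag{2}$$

The distribution $Q$ is arbitrary. The bounds $R$ and $\alpha$ are known, and $0<\alpha\le\alpha_0<1/2$. Positive constants $C$ and $c$ depend only on $\alpha_0$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\Pi_V$ for the orthogonal projection onto $V$. "Symmetric" means invariant under $x\mapsto-x$.

Most of our results assume that, for given $T>0$ and $0<\eta\le1/2$,

$$|\phi_G(t)|\ge\eta\qquad\text{whenever }|t|\le T.\tag{3}$$

No moments are required. We put

$$\ell=\log(e+RT),\qquad D=d\ell/\alpha.$$

Running times are in real arithmetic. A Gaussian draw has unit cost, as does an evaluation of $\phi_G$ when $G$ is known.

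Model (2) comes from Efron's work on the empirical null [11]. The univariate Gaussian case was studied by Cai and Jin [4] and Carpentier et al. [5], and its minimax rate was found by Kotekal and Gao [17]. Three recent papers are closest to ours.

- Diakonikolas, Iakovidis, Kane and Pittas [8] treat $G=N(0,I)$. They reach error $\varepsilon$ in sample-polynomial time from $\tilde O(d/\varepsilon^{2+o(1)}+2^{O(1/\varepsilon^2)})$ observations, using exact Gaussian identities.
- Diakonikolas, Iakovidis, Kane and Liu [7] characterize the sample complexity for general $G$, up to a polynomial and under regularity conditions. Their estimator searches a net of size exponential in $d$.
- Kalavasis, Kothari, Li and Zampetakis [15] give a sample-polynomial algorithm for general $G$, but need (3) on a ball whose radius is a positive power of $d$. This is harmless when $\phi_G$ decays polynomially. For Gaussian noise it costs $2^{O(d/\varepsilon^2)}$ observations, as noted in [7].

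These papers leave open whether the statistically possible accuracy can be reached in polynomial time for general noise. All of them also require access to $G$. Symmetry has been used to eliminate an unknown $G$ in finite mixtures [1, 3, 13] and in deconvolution [6], but to our knowledge not in model (2). It has also been used under adversarial contamination [19], where consistent estimation is impossible.

Since $e^{-it\cdot\mu}\phi_P(t)$ lies in the disk with center $1-\alpha$ and radius $\alpha$, every $t$ satisfies

$$|\phi_P(t)|\ge1-2\alpha,\qquad |\operatorname{Arg}\{e^{-it\cdot\mu}\phi_P(t)\}|\le\arcsin\frac{\alpha}{1-\alpha}<\frac\pi2.\tag{4}$$

Together, (1) and (4) give identifiability.

THEOREM 1. *Suppose that $(G,\mu,Q)$ and $(G',\mu',Q')$ give the same $F$ in (2), and that $G$ and $G'$ are symmetric. If $\{t:\phi_G(t)\ne0\}$ is dense, then $\mu=\mu'$.*

Condition (3) alone determines $\mu$ only to order $\alpha/T$. The next statement is a simple form of the Fourier lower bounds in [7, 17], and serves as our benchmark.

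THEOREM 2. *If $R\ge c\alpha/T$, there is a symmetric $G$ satisfying (3) for which two models (2), with locations $2c\alpha/T$ apart, have the same $F$.*

**3. Estimation.** In the arguments below we rescale the data so that $T=1$. We treat two settings together.

- *Known noise.* Put $\Omega=\{t:|\phi_G(t)|\ge\eta\}$, $\Psi(t)=e^{it\cdot X}/\phi_G(t)$, $G_0=\delta_0$ and $L=0$.
- *Unknown symmetric noise satisfying (3).* Put $\Omega=\{t:|t|\le1\}$, $\Psi(t)=e^{it\cdot X}$, $G_0=G$ and $L=\log(1/\eta)$.

In the second setting $\phi_G$ is real and continuous with $\phi_G(0)=1$, so $\phi_G\ge\eta$ on $\Omega$. Hence in both settings $G_0$ is symmetric, $\Psi$ and $\Omega$ are available to the statistician, and

$$\mathrm E\Psi(t)=\phi_{G_0}(t)\phi_P(t),\qquad \phi_{G_0}(t)\ge e^{-L},\qquad |\Psi(t)|\le e^{-L}/\eta\qquad(t\in\Omega).\tag{5}$$

The argument of $\mathrm E\Psi(t)$ does not involve $G_0$. By (4), it equals $t\cdot\mu$ modulo $2\pi$, up to an error of order $\alpha$. We resolve the multiple of $2\pi$ by raising the frequency gradually, as in robust phase estimation [16].

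Let $\omega_0$ be the midpoint of $\arcsin\{\alpha_0/(1-\alpha_0)\}$ and $\pi/2$, and let $\lambda=\pi/(2\omega_0)>1$. A *ladder* for a unit vector $v$ is a sequence of positive numbers $s_1,\dots,s_K$, with $K\le C\ell$, such that

$$s_jv\in\Omega,\qquad s_1\le1/R,\qquad s_{j+1}\le\lambda s_j,\qquad s_K\ge1/\lambda.$$

LEMMA 1. *Let $V$ be a subspace of dimension $r$, and suppose that a ladder is available for each unit vector in $V$. From $n=\lceil C\{r+\log(\ell/\delta)\}/(\alpha\eta)^2\rceil$ observations, in time $(nd\ell)^Ce^{Cr}$, one can compute $y\in V$ such that $|y-\Pi_V\mu|\le C\alpha$ with probability at least $1-\delta$.*

Under (3), the sequence $s_j=\lambda^{j-K}$, for a suitable $K$, is a ladder in every direction. Taking $V=\mathbb R^d$ proves the following theorem.

THEOREM 3. *Assume (3), with $G$ either known or symmetric. Then $C(d+\log\ell)/(\alpha\eta)^2$ observations suffice to estimate $\mu$ within $C\alpha/T$, with probability at least $0.9$.*

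By Theorem 2, this error is optimal over the class (3), whether or not $G$ is known. The estimator, however, takes time exponential in $d$.

**4. Estimation in polynomial time.** Following the plan of [8], we use a weighted mean in most directions and exhaustive search in the rest. The weights in [8] are isotropic and are deconvolved in closed form. We instead build an anisotropic weight step by step and track its total mass, in the spirit of filtering [9]. This allows us to work with frequencies of bounded length in any dimension.

Fix an integer $r$ with $C_0(L+1)\le r<d$, where $C_0\ge5$ is an absolute constant chosen below. Assume that

$$\mathrm P(t\notin\Omega)\le p:=\Big(\frac{\alpha e^{-L}}{400d^3}\Big)^2\quad\text{whenever }t\sim N(0,A),\ \operatorname{tr}A\le\tfrac14,\ \|A\|\le\tfrac1{4r}.\tag{6}$$

The estimator works in stages. A stage starts from a point $m$ and a bound $\varepsilon\ge|\mu-m|$. Put

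$$\theta=\mu-m,\qquad a=\min\{1/(8r),\varepsilon^{-2}\},\qquad\kappa=a\varepsilon^2+3\alpha\le5/2.$$

Call a symmetric matrix $A$ *admissible* if

$$(ar/d)I\preceq A\preceq2aI,\qquad\operatorname{tr}A\le2ar.$$

Condition (6) applies to every admissible matrix.

Let $Y+m$ have distribution $G_0\star P$. When $G$ is known, this is the unobserved location before noise is added. Define

$$w_A(y)=e^{-y^{\mathsf T}Ay/2},\qquad W_A=\mathrm Ew_A(Y),\qquad \mathrm E_Af(Y)=\mathrm E\{w_A(Y)f(Y)\}/W_A,$$

and put $b_A=\mathrm E_AY$ and $M_A=\mathrm E_AYY^{\mathsf T}$.

We need two lemmas. The first rests on the fact that the weighted distribution overlaps its reflection about $\theta$, even when $W_A$ is very small.

LEMMA 2. *For admissible $A$:*

(i) $W_A\ge e^{-L-\kappa}$;

(ii) $\{v\cdot(b_A-\theta)\}^2\le(e^{2\kappa}-1)\,v^{\mathsf T}M_Av$ *for every $v$;*

(iii) $\mathrm E_A(Y^{\mathsf T}AY)\le2r$ *and* $\mathrm E_A|Y|^4\le4d^2/a^2$.

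LEMMA 3. *For admissible $A$, one can compute from $Cd^6/(\alpha^2\eta^2\delta)$ observations, in polynomial time, a vector $\hat b$ and a symmetric matrix $\hat M$ such that, with probability at least $1-\delta$,*

$$|\hat b-b_A|\le\alpha/\sqrt{ar},\qquad\|\hat M-M_A\|\le\alpha/(ar).$$

Suppose that a subroutine can estimate $\Pi_V\mu$ within $\varepsilon_0$ for any given subspace $V$ of dimension $r$. A stage then consists of three steps, each estimate using fresh observations.

1. Set $J=\lceil d^2/\alpha\rceil$ and $A_0=(ar/d)I$. For $j=0,\dots,J-1$, obtain $\hat b_j$ and $\hat M_j$ from Lemma 3 at $A_j$. Let $\Pi_j$ project onto the span of the top $r$ eigenvectors of $\hat M_j$, and set $A_{j+1}=A_j+(a/J)\Pi_j$.
2. Select the $j$ that minimizes $\operatorname{tr}(\Pi_j\hat M_j)$. Apply the subroutine to the range $V$ of $\Pi_j$, obtaining $y\in V$.
3. Return $m'=y+(I-\Pi_j)(m+\hat b_j)$.

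All of $A_0,\dots,A_J$ are admissible by construction.

PROPOSITION 1. *Under (5) and (6), iterating this stage gives an estimator with error at most $2\varepsilon_0+C\sqrt{\alpha(L+\alpha)}$. It calls the subroutine at most $CD$ times and otherwise uses $D^C/(\eta^2\delta)$ observations and operations. Its failure probability is at most $\delta$ plus the sum of the failure probabilities of the calls.*

PROOF. Consider a stage in which all estimates succeed, and write $W_j$ and $M_j$ for the values at $A_j$. By Lemma 2(iii) and the inequality $e^{-x}\le1-x+x^2/2$,

$$\frac{W_{j+1}}{W_j}=\mathrm E_{A_j}\exp\Big(-\frac{a|\Pi_jY|^2}{2J}\Big)\le1-\frac a{2J}\operatorname{tr}(\Pi_jM_j)+\frac{d^2}{2J^2}.$$

Take logarithms and sum over $j$. Since $W_0\le1$, $W_J\ge e^{-L-\kappa}$ and $J\ge d^2/\alpha$, the average of $\operatorname{tr}(\Pi_jM_j)$ is at most $(2L+2\kappa+\alpha)/a$. The selected index therefore satisfies $\operatorname{tr}(\Pi_j\hat M_j)\le(2L+2\kappa+2\alpha)/a$.

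A unit vector $v$ orthogonal to $V$ has $v^{\mathsf T}\hat M_jv\le\operatorname{tr}(\Pi_j\hat M_j)/r$. Hence

$$v^{\mathsf T}M_jv\le\frac{2L+2\kappa+3\alpha}{ar}\le\frac{3(L+\kappa)}{ar}.$$

Lemmas 2(ii) and 3, with $3\alpha\le\kappa\le5/2$, now give an absolute constant $C_1\ge1$ such that

$$|(I-\Pi_j)(m+\hat b_j-\mu)|^2\le C_1\frac{\kappa(L+\kappa)}{ar}.\tag{7}$$

If $a=\varepsilon^{-2}$, the fraction in (7) is at most $\frac52(L+\frac52)\varepsilon^2/r$. Otherwise $a=1/(8r)$ and $\kappa=\varepsilon^2/(8r)+3\alpha$, and the fraction is at most $(L+4)\varepsilon^2/r+72\alpha(L+\alpha)$. In both cases it is at most

$$7(L+1)\varepsilon^2/r+72\alpha(L+\alpha).$$

With $C_0=28C_1$ we conclude that

$$|m'-\mu|\le\varepsilon/2+\sqrt{72C_1\alpha(L+\alpha)}+\varepsilon_0.$$

Use the right-hand side as the bound for the next stage. Starting from $m=0$ and $\varepsilon=R$, we reach the stated error after $\lceil\log_2(2+R/\alpha)\rceil$ stages. Dividing $\delta$ equally among the uses of Lemma 3 gives the remaining claims. $\square$

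THEOREM 4. *Assume (3). In each of the following cases there is an estimator $\hat\mu$ that uses at most $D^C\eta^{-2}$ observations, runs in time $(D/\eta)^C$, and satisfies the stated bound with probability at least $0.9$.*

(a) *If $G$ is known, then $|\hat\mu-\mu|\le C\alpha/T$.*

(b) *If $G$ is symmetric and otherwise unknown, then $|\hat\mu-\mu|\le C\sqrt{\alpha\log(1/\eta)}/T$.*

PROOF. Take $r=\lceil C\{L+\log(2d/\alpha)\}\rceil$, so that $e^{Cr}\le(D/\eta)^{C}$ after enlarging the last constant. If $r\ge d$, apply Lemma 1 to $\mathbb R^d$.

Otherwise, recall the Gaussian concentration inequality

$$\mathrm P\{|t|>(\operatorname{tr}A)^{1/2}+u\|A\|^{1/2}\}\le e^{-u^2/2},\qquad t\sim N(0,A).$$

For $A$ as in (6), the choice $u=\sqrt r$ gives $\mathrm P(|t|>1)\le e^{-r/2}\le p$. Since $\Omega$ contains the unit ball, (6) holds. Apply Proposition 1 with Lemma 1 as the subroutine, giving each call failure probability $c/D$. In case (a) we have $L=0$, and in case (b) we have $L=\log(1/\eta)>\alpha$. $\square$

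Proposition 1 needs $\phi_G$ to be large only at typical Gaussian frequencies, so it can tolerate zeros. Call $G$ *$\sigma$-sub-Gaussian* if $\mathrm Ee^{t\cdot Z}\le e^{\sigma^2|t|^2/2}$ for $Z\sim G$ and all $t$. The next theorem does not assume (3).

THEOREM 5. *Let $G$ be known and $\sigma$-sub-Gaussian, and let $T\ge1/\sigma$. There is an estimator with error at most $C\alpha/T$, with probability at least $0.9$, that uses $D^Ce^{C\sigma^2T^2}$ observations and runs in time $D^C\exp\{C(\sigma T)^6\log^2(2\sigma T/\alpha)\}$.*

**5. Examples and a computational lower bound.** Suppose first that $|\phi_G(t)|$ is a decreasing function of $|t|$. The quantity that governs the sample complexity of error $\varepsilon$ in [7] is then its value $\eta$ at radius $2\pi\alpha/\varepsilon$. The exponential-time estimator of [7] uses $\tilde O(d/\eta^2)$ observations, and $\eta^{-\Omega(1)}$ are shown there to be necessary under regularity conditions. Theorem 4(a) attains error $O(\varepsilon)$ from $D^C/\eta^2$ observations in polynomial time.

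For spherical stable noise, $\phi_G(t)=e^{-|t|^\gamma}$, this sample size is $D^C\exp\{C(\alpha/\varepsilon)^\gamma\}$. If the noise is unknown and $\gamma<2$, Theorem 4(b) with $T=L^{1/\gamma}$ gives error $C\sqrt\alpha\,L^{1/2-1/\gamma}$ from $D^Ce^{2L}$ observations, and this error tends to zero as $L$ grows.

For noise uniform on $[-1,1]^d$, or any other known 1-sub-Gaussian noise, Theorem 5 gives error $\varepsilon$ from $D^Ce^{C\alpha^2/\varepsilon^2}$ observations. By [17], the order of this exponent cannot be improved for Gaussian noise.

At $\gamma=2$, the bound of Theorem 4(b) no longer tends to zero, although that of Theorem 3 does. We show that this gap is real for a broad class of algorithms. A *statistical query algorithm* with tolerance $\tau$ chooses functions $f:\mathbb R^d\to[-1,1]$ adaptively and receives each $\mathrm Ef(X)$ with an arbitrary error of at most $\tau$ [12]. The estimator of Theorem 4(b) uses the data only through such averages, and can be run with $(D/\eta)^C$ queries of tolerance $(D/\eta)^{-C}$.

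THEOREM 6. *Let $k\ge2$ be even and $d\ge C$. Consider the models (2) with $R=1$ in which $G$ is symmetric and $\phi_G(t)\ge\frac12e^{-|t|^2/2}$ for all $t$. Suppose that a statistical query algorithm with tolerance $\tau\ge2d^{-k/4}$ estimates $\mu$ within $c\alpha k^{-3/2}$, with probability at least $0.9$, in each of these models. Then it makes at least $d^{-k/2}e^{c\sqrt d}$ queries.*

These noise laws satisfy (3) with $\eta=e^{-L}$ and $T=\sqrt L$ for every $L\ge2$, and rescaling gives any other $T$. Now fix $\alpha$ and an exponent $B$, and take an even $k>4B$. Letting $d\to\infty$ shows that any algorithm whose number of queries and inverse tolerance are at most $(D/\eta)^B$ has worst-case error at least

$$c\alpha k^{-3/2}\sqrt{\log(1/\eta)}/T.$$

Thus the dependence on $\eta$ and $T$ in Theorem 4(b) is optimal among statistical query algorithms of polynomial complexity.

**6. Discussion.** For fixed $\alpha$, we have determined the order of the error under (3) in four situations. It is $1/T$ with known noise, with or without a polynomial time limit. It is also $1/T$ with unknown symmetric noise and unlimited time. With unknown symmetric noise and polynomially many statistical queries of inverse polynomial tolerance, it is $\sqrt{\log(1/\eta)}/T$.

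The radius $T$ need not be known. Following Lepski's method, run the estimator with a fixed $\eta$ over an increasing finite grid of radii, reducing the failure probabilities accordingly. Report the last estimate that agrees with every earlier one to within the sum of their nominal error bounds. By the triangle inequality, its error is at most three times the bound for the largest radius in the grid at which (3) holds.

Several questions remain. We have not optimized the power of $d$, whereas [7] and [8] use nearly linearly many observations. The frequency condition of [7] is more general than (3). Outside (3) we cover only sub-Gaussian noise, and there the running time is polynomial in $d$ but quasi-polynomial in the sample size. Finally, Theorem 6 concerns a restricted model of computation, and its dependence on $\alpha$ does not match that of Theorem 4(b).

## APPENDIX A: IDENTIFIABILITY AND LOWER BOUND PROOFS

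PROOF OF THEOREM 1. The first step is that of Lemma A.1 in [13]. Multiplying $\phi_G\phi_P=\phi_{G'}\phi_{P'}$ by $\overline{\phi_{P'}}$ shows that $\phi_P\overline{\phi_{P'}}$ is real on a dense set, and hence everywhere. By (4) it never vanishes, so it is positive and its continuous argument is identically zero. Again by (4), that argument differs from $t\cdot(\mu-\mu')$ by less than $\pi$ for all $t$. Hence $\mu=\mu'$. $\square$

PROOF OF THEOREM 2. We place all the measures on the first coordinate axis and take $T=1$. Let $\phi_G(t)=(1-|t_1|/2)_+$. Let $\rho$ be a real Schwartz function whose Fourier transform equals 1 on $[-2,2]$.

For $\varepsilon=c\alpha$, the signed measure $\nu$ with density $(1-\alpha)\{\rho(x-\varepsilon)-\rho(x+\varepsilon)\}$ has total mass zero. Its total variation is at most $2\varepsilon\int|\rho'|\le2\alpha$. Its positive and negative parts $\nu_\pm$ therefore have a common mass $q\le\alpha$. The laws

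$$(1-\alpha)\delta_\varepsilon+\nu_-+(\alpha-q)\delta_0\qquad\text{and}\qquad(1-\alpha)\delta_{-\varepsilon}+\nu_++(\alpha-q)\delta_0$$

have equal characteristic functions on $[-2,2]$, so their convolutions with $G$ coincide. $\square$

For Theorem 6 we use the hidden-direction method of Diakonikolas, Kane and Stewart [10], which requires a univariate construction. Let $\varphi$ be the standard normal density.

LEMMA A.1. *For even $k\ge2$, there are a symmetric law $G_1$ on $\mathbb R$ with $\phi_{G_1}(t)\ge\frac12e^{-t^2/2}$, and a law $P_1=(1-\alpha)\delta_{\mu_1}+\alpha Q_1$ with $\mu_1=\alpha k^{-3/2}/320$, such that the following holds. The density $f_1$ of $G_1\star P_1$ has the same first $2k-1$ moments as $\varphi$, and $\int f_1^2/\varphi\le3$.*

PROOF. Bernstein's inequality [2] states that a polynomial $u$ of degree at most $n$ satisfies $|u'(x)|\le n(1-x^2)^{-1/2}\max_{[-1,1]}|u|$. Put $x_0=\alpha/(4k)$. Every odd polynomial $u$ of degree less than $2k$ then satisfies $|u(x_0)|\le\alpha\max_{[-1,1]}|u|$.

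By the Hahn–Banach and Riesz theorems, there is a signed measure on $[-1,1]$, of total variation at most $\alpha$, that integrates each such $u$ to $-(1-\alpha)u(x_0)$. Replace its negative part by the reflection of that part, taken with positive sign, and add mass at zero until the total is $\alpha$. Neither change affects the integrals of odd functions. Adding $(1-\alpha)\delta_{x_0}$ gives a probability law whose odd moments of order less than $2k$ vanish. Let $P_1$ be this law scaled by $s=b/8$, where $b=1/(10\sqrt k)$. Then $\mu_1=sx_0$, as required.

For complex $|z|\le1/(2s)$ we have $|\phi_{P_1}(z)-1|\le e^{1/2}-1<2/3$. Cauchy's estimates give

$$1/\phi_{P_1}(t)=1+\sum_{j=1}^{k-1}c_jt^{2j}+O(t^{2k}),\qquad|c_j|\le3\cdot16^{-j}b^{2j},$$

with real $c_j$. With $H_n$ the monic Hermite polynomials for the weight $\varphi$, put

$$u(t)=1+\sum_{j=1}^{k-1}c_jt^{2j}+(bt)^{2k},\qquad q(x)=1+\sum_{j=1}^{k-1}(-1)^jc_jH_{2j}(x)+b^{2k}H_{2k}(x).$$

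Since $k$ is even, $q\varphi$ has Fourier transform $u(t)e^{-t^2/2}$. For $y\ge0$,

$$\sum_{j=1}^{k-1}3\cdot8^{-j}y^j\le\tfrac37\max(1,y^k)\le\tfrac12+y^k.\tag{A.1}$$

Taking $y=b^2t^2$ shows that $u\ge1/2$.

We next check that $q$ is positive. The zeros of $H_n$ lie in $[-2\sqrt n,2\sqrt n]$, so $|H_{2j}(x)|\le\max(x^2,8k)^j$ for $j\le k$. If $x^2\ge16k$, then also $H_{2k}(x)\ge(x^2/2)^k$, and (A.1) with $y=b^2x^2/2$ gives $q(x)\ge1/2$. If $x^2\le16k$, then

$$|q(x)-1|\le3\sum_{j\ge1}(b^2k)^j+(16b^2k)^k<0.1.\tag{A.2}$$

Thus $q\varphi$ is the density of a symmetric law $G_1$. The moments match because $u(t)\phi_{P_1}(t)=1+O(t^{2k})$.

Finally, let $N$ be standard normal. For $j\le k$, the $L^4$ norm of $(N^2+8k)^j$ is at most $(8j+8k)^j\le(16k)^j$. The sum in (A.2) therefore also bounds the $L^4$ norm of $q(N)-1$. By convexity and the Cauchy–Schwarz inequality,

$$\int f_1^2/\varphi\le\sup_{|z|\le s}\mathrm E\{q(N)^2e^{zN+z^2/2}\}\le(1.1)^2e^{3s^2/2}\le3.\qquad\square$$

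PROOF OF THEOREM 6. Choose a set $\mathcal V$ of $e^{c\sqrt d}$ unit vectors whose pairwise inner products are at most $d^{-1/4}$ in absolute value. Independent uniform vectors have this property with positive probability.

For $v\in\mathcal V$, let the noise have law $G_1$ along $v$ and be independent standard normal on $v^\perp$. Let the shifts have law $P_1$ along $v$. This is one of the models in the theorem, with $\mu=\mu_1v$. Its density relative to $N(0,I)$ is $1+h(v\cdot x)$, where $h=f_1/\varphi-1$.

The Hermite expansion of $h$ starts at degree $2k$ or higher, and $\int h^2\varphi\le2$. So for $\xi\sim N(0,I)$ and distinct $v,v'\in\mathcal V$,

$$|\mathrm Eh(v\cdot\xi)h(v'\cdot\xi)|\le2|v\cdot v'|^{2k}\le2d^{-k/2}\le\tau^2/2.$$

We now use the correlation argument of [12]. Given a query $f$, let $\mathcal B$ be the set of $v$ with $\mathrm Ef(\xi)h(v\cdot\xi)>\tau$. The Cauchy–Schwarz inequality gives

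$$|\mathcal B|^2\tau^2\le\mathrm E\Big\{\sum_{v\in\mathcal B}h(v\cdot\xi)\Big\}^2\le2|\mathcal B|+|\mathcal B|^2\tau^2/2.$$

Hence $|\mathcal B|\le4/\tau^2\le d^{k/2}$. The same bound holds for $-f$.

Let the oracle answer $\mathrm Ef(\xi)$ whenever that answer is allowed. Fix the random seed of an algorithm making $n$ queries. It then receives the same answers for all but $2nd^{k/2}$ of the vectors $v$. Its output on those answers is within $\mu_1/3$ of at most one of the points $\mu_1v$. Its success probability, averaged over $\mathcal V$, is therefore at most $(1+2nd^{k/2})/|\mathcal V|$, and the theorem follows. $\square$

## APPENDIX B: ESTIMATION PROOFS

PROOF OF LEMMA 1. Construct a $1/2$-net of the unit sphere of $V$ with $e^{Cr}$ points, for example by normalizing a cubic grid. Let $\bar\Psi$ be the sample mean of $\Psi$. By (5) and Hoeffding's inequality, with probability at least $1-\delta$,

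$$|\bar\Psi(t)-\mathrm E\Psi(t)|\le c\alpha e^{-L}$$

at all points $t=s_jv$ on the ladders of the net. For small enough $c$, (4) and (5) then give

$$|\operatorname{Arg}\{e^{-it\cdot\mu}\bar\Psi(t)\}|\le\omega:=\min(\omega_0,5\alpha).$$

For each $v$ in the net, set $x_0=0$ and

$$x_j=x_{j-1}+s_j^{-1}\operatorname{Arg}\{e^{-is_jx_{j-1}}\bar\Psi(s_jv)\}.$$

Suppose that $s_j|v\cdot\mu-x_{j-1}|\le\pi/2$, which is true for $j=1$. Since $\omega<\pi/2$, the principal argument above is within $\omega$ of $s_j(v\cdot\mu-x_{j-1})$. Hence $|x_j-v\cdot\mu|\le\omega/s_j$. The supposition then holds for $j+1$, because $\lambda\omega\le\pi/2$. By induction, the final value $x(v)=x_K$ is within $5\lambda\alpha$ of $v\cdot\mu$.

Use linear programming to find $y\in V$ with $|v\cdot y-x(v)|\le5\lambda\alpha$ throughout the net. The point $\Pi_V\mu$ is feasible, and every feasible point is within $20\lambda\alpha$ of it. $\square$

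PROOF OF LEMMA 2. For $Z\sim G_0$ and $t\sim N(0,A)$, put

$$g(y)=\mathrm Ew_A(Z+y)=\mathrm E\{\phi_{G_0}(t)\cos(t\cdot y)\}.$$

By (5) and (6), $g(0)\ge e^{-L}-2p$ and $g(y)\le\mathrm E|\phi_{G_0}(t)|\le g(0)+2p$. Since $2p\le\alpha e^{-L}/2$ and $W_A$ is an average of values of $g$,

$$g(0)\ge(1-\alpha/2)e^{-L},\qquad W_A\le g(0)/(1-\alpha/2).\tag{B.1}$$

Let $\nu$ be the law of $Y-\theta$ under $\mathrm E_A$, and let $\nu^-$ be its reflection. Keeping only the contribution of the atom at $\mu$, and using the symmetry of $G_0$, we have

$$\nu(dz)\ge\frac{1-\alpha}{W_A}w_A(z+\theta)\,G_0(dz),\qquad\nu^-(dz)\ge\frac{1-\alpha}{W_A}w_A(z-\theta)\,G_0(dz).$$

Let $f$ and $f^-$ be the densities of $\nu$ and $\nu^-$ with respect to $\nu+\nu^-$, and let $h=\int\sqrt{ff^-}\le1$ be their Hellinger affinity. We have

$$\{w_A(z+\theta)w_A(z-\theta)\}^{1/2}=w_A(z)w_A(\theta),\qquad w_A(\theta)\ge e^{-a\varepsilon^2}.$$

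It follows that

$$1\ge h\ge(1-\alpha)e^{-a\varepsilon^2}g(0)/W_A.$$

Since $(1-\alpha)(1-\alpha/2)\ge e^{-3\alpha}$, the two inequalities in (B.1) yield (i) and $h\ge e^{-\kappa}$, respectively.

For (ii), we use a special case of a known bound on means in terms of Hellinger distance [18]. Put $u(z)=v\cdot z$ and $\bar u=\int uf=v\cdot(b_A-\theta)$. Symmetry gives $\int u\sqrt{ff^-}=0$, and also $\int(\bar u-u)f=0$. Therefore

$$\bar uh=\int(\bar u-u)\sqrt f\,\big(\sqrt{f^-}-h\sqrt f\big).$$

The Cauchy–Schwarz inequality gives $\bar u^2h^2\le\operatorname{Var}_\nu(u)(1-h^2)$. Since $\operatorname{Var}_\nu(u)\le v^{\mathsf T}M_Av$, this proves (ii).

For (iii), put $U=Y^{\mathsf T}AY/2$. By (i), the weighted probability that $U>x$ is at most $e^{L+\kappa-x}$. Hence $\mathrm E_AU^2\le(L+\kappa+2)^2\le r^2$. Both claims follow, the second because $|Y|^2\le2dU/(ar)$. $\square$

PROOF OF LEMMA 3. Let $\xi\sim N(0,I)$ and $t=A^{1/2}\xi$, and let $\psi$ be the characteristic function of $Y$. Differentiating the identity $\mathrm Ee^{i\xi\cdot u}=e^{-|u|^2/2}$ in $u$ gives

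$$W_A=\mathrm E\psi(t),\qquad W_AA^{1/2}b_A=\mathrm E\{-i\xi\psi(t)\},\qquad W_AA^{1/2}M_AA^{1/2}=\mathrm E\{(I-\xi\xi^{\mathsf T})\psi(t)\}.$$

Estimate these three quantities by replacing $\psi(t)$ with $1\{t\in\Omega\}e^{-it\cdot m}\Psi(t)$, averaging over $n$ independent pairs $(\xi,X)$, and taking real parts.

Each of $1$, $\xi$ and $I-\xi\xi^{\mathsf T}$ has mean squared Frobenius norm at most $4d^2$. Put $\zeta=\alpha/(100d^2)$. By (6) and $|\psi|\le1$, each bias has norm at most $2d\sqrt p=\zeta e^{-L}/2$. By (5), each mean squared deviation is at most $4d^2e^{-2L}/(\eta^2n)$. For $n\ge48d^2/(\eta^2\zeta^2\delta)$, Chebyshev's inequality shows that all three errors are at most $\zeta e^{-L}$, with probability at least $1-\delta$.

By Lemma 2(i), $W_A\ge e^{-L}/13$, so its estimate is at least $e^{-L}/26$. By Lemma 2(iii), both $|A^{1/2}b_A|$ and $\|A^{1/2}M_AA^{1/2}\|$ are at most $2r$. Dividing by the estimate of $W_A$ therefore estimates $A^{1/2}b_A$ and $A^{1/2}M_AA^{1/2}$ within $26\zeta(1+2r)\le78r\zeta$. Finally, remove the factors $A^{1/2}$, using $\|A^{-1}\|\le d/(ar)$ and $r<d$. $\square$

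To prove Theorem 5, we show that sub-Gaussian laws supply both ladders and condition (6).

LEMMA B.1. *Let $G$ be $\sigma$-sub-Gaussian with $\sigma\ge1$.*

(i) *For each unit vector $v$ and each $0<u\le1$, the interval $[\lambda^{-1/2}u,u]$ contains an $s$ with $|\phi_G(sv)|\ge e^{-C\sigma^2}$.*

(ii) *If $q\ge2$, $\operatorname{tr}A\le1/4$, $\|A\|\le c/(\sigma^6q^2)$ and $t\sim N(0,A)$, then $\mathrm P\{|\phi_G(t)|<\frac12e^{-\sigma^2/8}\}\le4^{-q}$.*

PROOF. Let $Z\sim G$. On $[0,1]$, the function $s\mapsto\operatorname{Re}\phi_G(sv)$ differs from its Taylor polynomial of degree $N-1$ by at most

$$\mathrm E|v\cdot Z|^N/N!\le(C\sigma/\sqrt N)^N.$$

That polynomial equals 1 at zero. By the extremal property of Chebyshev polynomials [2], its maximum modulus on $[\lambda^{-1/2}u,u]$ is at least $B^{-N}$, where $B$ depends only on $\lambda$. Taking $N=\lceil(2BC\sigma)^2\rceil$ proves (i).

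For (ii), put $f(\xi)=\phi_G(A^{1/2}\xi)$ with $\xi\sim N(0,I)$. Jensen's inequality gives

$$W:=\mathrm Ef=\mathrm Ew_A(Z)\ge e^{-\sigma^2/8}.$$

Let $Z_1$ and $Z_2$ be independent, each with law $w_A(z)G(dz)/W$. The generating function of the Hermite polynomials shows that the component $f_j$ of $f$ of degree $j$ is $i^j$ times a real polynomial, and that

$$\mathrm E|f_j|^2=W^2\,\mathrm E(Z_1^{\mathsf T}AZ_2)^j/j!.$$

For a unit vector $v$, each of $|v\cdot Z_1|/\sigma$ and $|A^{1/2}Z_2|$ exceeds $x$ with probability at most $2e^{\sigma^2/8-x^2/2}$. Their $L^j$ norms are therefore at most $C\sigma\sqrt j$. Conditioning on $Z_2$ gives

$$\mathrm E|Z_1^{\mathsf T}AZ_2|^j\le(C\sigma^3\|A\|^{1/2}j)^j,\qquad\text{and so}\qquad\mathrm E|f_j|^2\le W^2(C\sigma^3\|A\|^{1/2})^j.$$

Gaussian hypercontractivity [14, Chapter 5] states that $\|f_j\|_{L^q}\le(q-1)^{j/2}\|f_j\|_{L^2}$. Hence

$$\|f-W\|_{L^q}\le W\sum_{j\ge1}(Cq\sigma^3\|A\|^{1/2})^{j/2}\le W/8$$

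when $c$ is small. Markov's inequality gives $\mathrm P(|f-W|>W/2)\le4^{-q}$, which proves (ii). $\square$

PROOF OF THEOREM 5. Rescale so that $T=1$, and hence $\sigma\ge1$. Use the known-noise setting of Section 3 with $\eta=e^{-C\sigma^2}$ for a large $C$.

Since $\phi_G$ is $\sigma$-Lipschitz, Lemma B.1(i) and a grid search of size $e^{C\sigma^2}$ find a point $s_jv\in\Omega$ with $s_j\in[\lambda^{-1/2}u_j,u_j]$, for each $u_j=\lambda^{(j-K)/2}$. For a suitable $K\le C\ell$, these points form a ladder. By Lemma B.1(ii) with $q=C\log(2d/\alpha)$, condition (6) holds for

$$r=r(d):=\lceil C\sigma^6\log^2(2d/\alpha)\rceil.$$

Projection onto a subspace preserves model (2) and the assumptions on $G$. We may therefore apply Proposition 1 twice. The outer application reduces the dimension from $d$ to $r(d)$. Its subroutine is a second application, which reduces the dimension to $r(r(d))$ and uses Lemma 1 as its own subroutine. We omit any reduction that would not lower the dimension. With all failure probabilities set to $D^{-C}$, the error is at most $C\alpha$ and the number of observations is at most $D^C\eta^{-2}$.

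It remains to bound the cost $e^{Cr(r(d))}$ of Lemma 1. With $x=\log\log(3d)$,

$$r(r(d))\le C\sigma^6\{x^2+\log^2(2\sigma/\alpha)\}.$$

If $e^{x/2}\ge\sigma^6$, then $\sigma^6x^2\le8e^x=8\log(3d)$. Otherwise $x\le12\log\sigma$. In either case,

$$r(r(d))\le C\log(3d)+C\sigma^6\log^2(2\sigma/\alpha),$$

which gives the stated running time. $\square$
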